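\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Higher Betti numbers of sign conditions]
{Nearly tight bounds on the higher Betti numbers of realizable sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_1(s,d,k)$ be the largest possible sum of the first Betti numbers of the
realizations of the sign conditions of $s$ real polynomials of degree at most
$d$ in $k$ variables. We prove that
\[
b_1(s,d,k)\le d(d-1)\frac{(2d)^{k-2}}{(k-2)!}\,s^{k-1}+O(s^{k-2}),
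\]
and that the opposite inequality holds with $(d-1)(d-2)$ in place of $d(d-1)$.
The leading coefficient is thereby determined up to the factor $d/(d-2)$ in
every dimension. For large $d$ the previous upper bound was greater by a factor
of about $2^{2k-1}/(k-1)$. For the $i$-th Betti number we determine the leading
coefficient up to a factor depending only on $i$, provided that $k\ge 2i$ and
$d\ge3$. The polynomials need not be in general position.
\end{abstract}

\maketitle

\section{Introduction}

A family of $s$ polynomials in $\R[X_1,\ldots,X_k]$ divides $\R^k$ into the
sets on which all the polynomials have prescribed signs. If the degrees and $k$
are fixed, the sum of the $i$-th Betti numbers of these sets is $O(s^{k-i})$
\cite{BPR05}. We are interested in the coefficient of $s^{k-i}$.

For $i=0$ this coefficient was found by Basu, Pollack and Roy \cite{BPR09}. For
$i\ge1$ the question has remained open, and the known upper bound turns out to
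be too large by a factor exponential in $k$ for every fixed $i$. The difficulty
lies in degenerate families. The hypersurfaces may be singular, tangent to one
another, or have many components in common, and moving them into general
position can destroy homology.

We determine the coefficient for $i=1$ up to a factor which tends to $1$ as the
degree grows, uniformly in $k$. For each fixed $i\ge2$ we determine it up to a
factor independent of the degree and of the dimension. The same method gives an
explicit bound, valid for all $s$, whose leading term for $i=0$ is the optimal
one. We do not find the exact coefficient for a fixed degree; see
Remark~\ref{rem:open}.

\section{Preliminaries}

Let $\PP=\{P_1,\ldots,P_s\}\subset\R[X_1,\ldots,X_k]$. The \emph{realization}
of a \emph{sign condition} $\sigma\in\{0,1,-1\}^s$ is
\[
\RR(\sigma)=\{x\in\R^k\mid \sign P_p(x)=\sigma_p \text{ for } 1\le p\le s\}.
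\]
We write $b_i(X)$ for the dimension of the $i$-th singular homology group of
$X$ with coefficients in $\Z/2\Z$, and we put
\[
b_i(\PP)=\sum_\sigma b_i(\RR(\sigma)),\qquad
b_i(s,d,k)=\max_{\PP}\, b_i(\PP),
\]
where $\PP$ ranges over the families of $s$ polynomials of degree at most $d$.
We assume throughout that $d\ge2$. Constants implied by $O(\cdot)$ depend only
on $d$ and $k$. Although we work over $\R$, the results hold over every real
closed field by the Tarski--Seidenberg principle.

A common zero of $Q_1,\ldots,Q_j$ is \emph{regular} if the gradients of these
polynomials are linearly independent there. A connected component of the zero
set is regular if all its points are. We let $H_i(d,k)$ be the largest number
of compact regular components of the zero set in $\R^k$ of $k-i$ polynomials of
degree at most $d$.

\section{Known Bounds}

\subsection{Connected components}
Bounds of the form $(O(sd/k))^k$, with an absolute constant, are due to Warren
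\cite{Warren} for strict sign conditions and to Pollack and Roy \cite{PR} in
general. The precise growth in $s$ was established in \cite{BPR09}:
\begin{equation}\label{eqn:b0}
b_0(s,d,k)=\frac{(2d)^k}{k!}\,s^k+O(s^{k-1}).
\end{equation}
The proof there applies Smith's inequality to the Borel--Moore homology of the
complex zero patterns, and its lower order terms carry a factor $d^{O(k^2)}$.
Borel--Moore Betti numbers of sign conditions can have order $s^k$ in every
degree from $0$ to $k$, as a generic arrangement of hyperplanes shows. Thus
estimates for them do not by themselves give the coefficient of $s^{k-i}$ in
$b_i(s,d,k)$.

\subsection{Higher Betti numbers}
Basu \cite{Basu03} used the Mayer--Vietoris spectral sequence to bound the
individual Betti numbers of semi-algebraic sets. For sign conditions, Basu,
Pollack and Roy \cite{BPR05} obtained
\begin{equation}\label{eqn:old}
b_i(s,d,k)\le d(2d-1)^{k-1}\sum_{j=0}^{k-i}4^j\binom sj .
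\end{equation}
Later work, such as \cite{BB,BRi,Walsh}, treats polynomials of unequal degrees
and sign conditions on varieties. As far as we know it does not remove the
exponential loss in the leading coefficient of \eqref{eqn:old}. For $i=1$ and
large $d$ that coefficient is about $8^{k-1}d^k/(k-1)!$.

\section{Brief Summary of the Method}

As in \cite{BPR05}, we replace each hypersurface $P=0$ by four walls
$P=\pm\eps$, $P=\pm\delta$, and each realization by a compact set bounded by
walls. Unlike \cite{BPR05}, we give every polynomial its own two infinitesimals.
We then follow the classical approach (see \cite{Milnor}) and count the
critical points of a linear function. A set of $j$ polynomials gives $4^j$
intersections of walls, and a direct use of B\'ezout's inequality would bring
back the factor $4^j$.

However, a critical point affects the topology only if its Lagrange multipliers
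have the right signs. The $2^j$ intersections which differ only in the signs of
the infinitesimals are conjugate under automorphisms of a field of complex
Puiseux series. We show that the relevant real critical points on all of them
are carried to \emph{distinct} complex critical points on a single one. This
replaces $4^j$ by $2^j$.

For $i\ge1$ only local maxima contribute to the leading term, and we gain a
further factor $2$. At a transversal intersection this comes from exchanging
maxima and minima. At a tangency, a relevant point is normally ramified and can
be matched with two complex points. The points for which both arguments fail
are shown, by means of Verdier's regularity condition, to contribute only to
the error term.

\section{Main Results}

\begin{theorem}\label{the:b1}
For $k\ge2$,
\begin{align*}
b_1(s,d,k)&\le d(d-1)\,\frac{(2d)^{k-2}}{(k-2)!}\,s^{k-1}+O(s^{k-2}),\\
b_1(s,d,k)&\ge (d-1)(d-2)\,\frac{(2d)^{k-2}}{(k-2)!}\,s^{k-1}-O(s^{k-2}).
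\end{align*}
\end{theorem}

This is the case $i=1$ of the next two theorems.

\begin{theorem}\label{the:upper}
For $1\le i\le k-1$,
\[
b_i(s,d,k)\le \frac12\binom{k-1}{i}d^{k-i}(d-1)^i\,
\frac{(2s)^{k-i}}{(k-i)!}+O(s^{k-i-1}).
\]
\end{theorem}

\begin{theorem}\label{the:lower}
For $1\le i\le k-1$,
\[
b_i(s,d,k)\ge H_i(d,k)\,\frac{(2s)^{k-i}}{(k-i)!}-O(s^{k-i-1}).
\]
If $k\ge2i$, then
\[
H_i(d,k)\ge\bigl(\lfloor k/i\rfloor-1\bigr)^i\binom{d-1}{2}^i d^{k-2i}.
\]
\end{theorem}

Let $d\ge3$ and $k\ge2i$. Since $\binom{k-1}{i}\le(ek/i)^i$,
$\lfloor k/i\rfloor-1\ge k/(3i)$ and $2d/(d-2)\le6$, the leading coefficients
in these two theorems differ by a factor less than $(18e)^i$.

We also prove a bound with no error term.

\begin{theorem}\label{the:all}
For all $s,k\ge1$ and $0\le i\le k$, every family $\PP$ of $s$ polynomials of
degree at most $d$ satisfies
\[
\sum_{m\ge i}b_m(\PP)\le d^k\sum_{j=0}^{k-i}2^j\binom sj\binom kj .
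\]
\end{theorem}

For $i=0$ the right hand side has the same leading term as \eqref{eqn:b0}.

\begin{remark}\label{rem:open}
The two coefficients in Theorem~\ref{the:b1} agree only in the limit
$d\to\infty$. For $i\ge2$ a gap remains even in this limit. The lower bound
then involves the maximal number of components of a real complete intersection
of dimension $i$, whose asymptotics are unknown already for surfaces in $\R^3$.
\end{remark}

Section~\ref{sec:background} collects the facts that we quote from the
literature, and Section~\ref{sec:proofs} contains the proofs.

\section{Mathematical Background}\label{sec:background}

For Hardt's triviality theorem, the semi-algebraic Sard theorem, dimension and
transfer we refer to \cite{BPRbook,BCR}. A semi-algebraic set and its extension
to a larger real closed field are denoted by the same letter.

\subsection{Iterated Puiseux series}\label{sec:puiseux}
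Put $R_0=\R$, and let $R_l$ be the field of formal Puiseux series in $\eta_l$
over $R_{l-1}$, for $1\le l\le j$. It is real closed, with $\eta_l$ positive
and smaller than every positive element of $R_{l-1}$. We express this by writing
$\eta_1\gg\cdots\gg\eta_j$. A first order statement about
$\eta_1,\ldots,\eta_j$ with real coefficients holds in $R_j$ if and only if it
holds for positive real values of the $\eta_l$, each chosen sufficiently small
in terms of its predecessors. Let $C_l=R_l[\sqrt{-1}]$.

An element of $C_l$ with no negative powers of $\eta_l$ has a \emph{limit} in
$C_{l-1}$, namely its constant term. By iteration we define limits in $C_l$ of
elements of $C_j$. Taking limits is a ring homomorphism on its domain. An
element of $R_j$ bounded by an element of $R_l$ has a limit in $R_l$, and has
the sign of this limit if the latter is not zero. A limit of a point of a
closed semi-algebraic set defined over $\R$ belongs to that set.

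The derivation $D_m=\eta_m\,\partial/\partial\eta_m$ acts termwise on $C_j$ and
commutes with limits in $C_l$ for $l\ge m$. For $n\in\Z^j$, let $\theta^n$ be
the automorphism of $C_j$ over $\C$ which acts termwise by
\[
\eta_1^{q_1}\cdots\eta_j^{q_j}\longmapsto
\exp\Bigl(\pi\sqrt{-1}\sum_l n_lq_l\Bigr)\,\eta_1^{q_1}\cdots\eta_j^{q_j}.
\]
It sends $\eta_l$ to $(-1)^{n_l}\eta_l$ and commutes with all limits.

\subsection{Morse inequalities on manifolds with corners}
Let $S\subset\R^k$ be a compact set given by smooth inequalities $g_\alpha\ge0$,
such that at each point of $S$ the gradients of the vanishing $g_\alpha$ are
independent. A point $x\in S$ is critical for a smooth function $h$ if
$\nabla h(x)$ is a linear combination of these gradients. Suppose that at every
critical point the coefficients of this combination are non-zero, and that $h$
has non-degenerate Hessian on the face containing the point. The index of this
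Hessian is called the index of the point.

\begin{proposition}[see \cite{GM,JJT}]\label{prop:morse}
The number $b_i(S)$ is at most the number of critical points of index $i$ at
which all the coefficients are positive.
\end{proposition}

\subsection{B\'ezout's inequality for critical points}
A solution of a square polynomial system is \emph{simple} if the Jacobian
matrix is invertible there. For $1\le j\le k$ and $0\le j\le k-1$ respectively,
put
\[
N_j=\binom{k-1}{j-1}d^j(d-1)^{k-j},\qquad
N_j'=2\binom{k-1}{j}d^j(d-1)^{k-j-1},
\]
and put $N_0=N_k'=0$.

\begin{proposition}[see \cite{NR}]\label{prop:bezout}
Let $Q_1,\ldots,Q_j$ have degree at most $d$, and let $a\ne0$. Over an
algebraically closed field of characteristic zero, the system
\[
Q_l(x)=c_l\quad(1\le l\le j),\qquad a=\sum_l\lambda_l\nabla Q_l(x)
\]
has at most $N_j$ simple solutions $(x,\lambda)$. If one more equation, of
degree $2$, is added together with its multiplier, the bound is $N_j'$.
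\end{proposition}

Indeed, regard $\lambda$ as a point of projective space. Proportionality of
$\sum\lambda_l\nabla Q_l$ to $a$ is expressed by $k-1$ equations of bidegree at
most $(d-1,1)$, and the multihomogeneous B\'ezout inequality for isolated
solutions \cite{MS} applies.

\subsection{Verdier's condition}
Let $M\subset\R^k$ be a Nash manifold and let $F\subset\overline M\setminus M$
be another one. We say that \emph{condition} (w) holds at $z\in F$ if there is
a constant $c$ such that
\begin{equation}\label{eqn:w}
|\nu\cdot v|\le c\,|y-z|\,|\nu|\,|v|
\end{equation}
for all $y\in M$ near $z$, all $\nu$ normal to $M$ at $y$, and all $v$ tangent
to $F$ at $z$. By a theorem of Verdier \cite{Verdier} (see also \cite{Loi}),
the set of points where it fails has dimension less than $\dim F$.

Let $\Lambda\subset\R^k\times\R^k$ be the closure of the normal bundle of $M$.

\begin{proposition}\label{prop:verdier}
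Let $M$ be the set of regular zeros of at most $k$ polynomials of degree at
most $d$ with coefficients in a real closed field $K\subset\R$. Then
$\overline M\setminus M$ has a partition into $O(1)$ connected Nash manifolds
$F$, defined over $K$, with the following properties.
\begin{enumerate}
\item Condition {\rm (w)} holds at every point of $F$.
\item If $F'\subset F$ is semi-algebraic and $\dim F'<\dim F$, then the part of
$\Lambda$ over $F'$ has dimension at most $k-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Decompose $\overline M\setminus M$ into Nash cells over each of which the
fibres of $\Lambda$ have constant dimension. From each cell of top dimension
remove the closure of the set where (w) fails, and keep the connected
components of what is left. The set not yet covered has smaller dimension, and
we repeat the construction on it. There are at most $k$ rounds, and all sets
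involved are given by formulas over $K$ of size bounded in terms of $d$ and
$k$. This gives (1) and the bound on the number of pieces. The part of
$\Lambda$ over $F$ lies in the frontier of the normal bundle, so it has
dimension at most $k-1$. Since its fibres have constant dimension, (2) follows.
\end{proof}

\subsection{Harnack curves}
Harnack \cite{Harnack} constructed non-singular real projective plane curves of
degree $d$ with $\binom{d-1}2+1$ components. One component can be made to meet
each of the three coordinate lines in $d$ distinct points, none of them a
vertex of the coordinate triangle (see \cite{Mikhalkin}). The other components
then miss these lines. In affine terms this gives the following.

\begin{proposition}\label{prop:harnack}
There is $f\in\R[X,Y]$ of degree $d$ such that the curve $f=0$ has
$\binom{d-1}2$ compact regular components disjoint from the line $Y=0$, the
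polynomial $f(X,0)$ has $d$ simple real roots, and $f(u,Y)$ has $d$ simple
non-zero real roots whenever $|u|$ is large.
\end{proposition}

\section{Proofs of the Main Results}\label{sec:proofs}

We first prove the upper bounds. Fix the family $\PP$. By Hardt's theorem there
is a closed ball $B$ centred at the origin, of integer radius, such that
$\RR(\sigma)\cap B$ is homotopy equivalent to $\RR(\sigma)$ for all $\sigma$.
Introduce $2s$ \emph{scales}
\begin{equation}\label{eqn:scales}
\delta_1\gg\cdots\gg\delta_s\gg\eps_1\gg\cdots\gg\eps_s,
\end{equation}
and consider the pairwise disjoint sets
\[
S_\sigma=\bigl\{x\in B\bigm|
\sigma_pP_p(x)\ge\delta_p\text{ if }\sigma_p\ne0,\quad
|P_p(x)|\le\eps_p\text{ if }\sigma_p=0\bigr\}.
\]
Let $S$ be their union. No point $x\in S$ satisfies
$\eps_p<|P_p(x)|<\delta_p$ for any $p$.

\begin{lemma}\label{lem:cells}
If the scales are given real values, each sufficiently small in terms of its
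predecessors, then $S_\sigma$ is homotopy equivalent to $\RR(\sigma)$.
\end{lemma}

\begin{proof}
Let $X$ be semi-algebraic and $P$ a polynomial. By Hardt's theorem,
$X\cap\{P\ge\delta\}$ is a deformation retract of $X\cap\{P>0\}$ for small
$\delta>0$. Applying this to the strict inequalities of $\RR(\sigma)\cap B$, in
order of increasing $p$, we reach a compact set. If $X$ is compact, then
$X\cap\{P=0\}$ is a deformation retract of $X\cap\{|P|\le\eps\}$ for small
$\eps>0$. Applying this to the equations, in the same order, we reach
$S_\sigma$.
\end{proof}

From now on the scales are infinitesimals. Let $K$ be the field of real numbers
algebraic over the field generated by the coefficients of $\PP$. Choose
$a\in\R^k$ with coordinates algebraically independent over $K$, and put
$h(x)=a\cdot x$. We use the following consequence of this choice several times.
\begin{itemize}
\item[(G)] If $\eta_1,\ldots,\eta_l$ are distinct scales, then
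$(a,\pm\eta_1,\ldots,\pm\eta_l)$ lies in no semi-algebraic set defined over $K$
of dimension less than $k+l$.
\end{itemize}

A \emph{type} of length $j$ is a list
$T=((Q_1,\eta_1),\ldots,(Q_j,\eta_j))$, where the $Q_l$ are distinct members of
$\PP$, each $\eta_l$ is one of the two scales attached to $Q_l$, and
$\eta_1\gg\cdots\gg\eta_j$. There are $2^j\binom sj$ types of length $j$. Put
$\tau_l=1$ if $\eta_l$ is one of the $\delta_p$, and $\tau_l=-1$ otherwise.

An \emph{interior critical point of type $T$} is a point $x$ of the interior of
$B$ such that
\begin{equation}\label{eqn:lagrange}
Q_l(x)=u_l\eta_l\quad(1\le l\le j),\qquad a=\sum_{l=1}^j\lambda_l\nabla Q_l(x)
\end{equation}
for some signs $u_l=\pm1$ and some multipliers $\lambda_l$. \emph{Boundary
critical points} are defined in the same way, with $x\in\partial B$ and an
extra term $\lambda_0x$ in the last equation.

Apply Sard's theorem to the maps
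\[
x\mapsto(Q_l(x))_l,\qquad
(x,\lambda)\mapsto\Bigl(\sum_l\lambda_l\nabla Q_l(x),\,(Q_l(x))_l\Bigr),
\]
and to their analogues on $\partial B$. Together with (G), it shows that the
walls meet each other and $\partial B$ transversally, and that all solutions of
\eqref{eqn:lagrange} are simple. No multiplier vanishes, by (G) and a dimension
count. In particular $x$ is algebraic over $K(a,\eta_1,\ldots,\eta_j)$, so its
coordinates lie in the field $R_j$ built from the scales of $T$.

Call $x$ \emph{positive} if $\sign(\lambda_lQ_l(x))=\tau_l$ for $1\le l\le j$,
and \emph{negative} if $\sign(\lambda_lQ_l(x))=-\tau_l$ for $1\le l\le j$. The
vector $\tau_lu_l\nabla Q_l$ is an inward normal of $S_\sigma$ along the wall
$Q_l=u_l\eta_l$. Lemma~\ref{lem:cells} and Proposition~\ref{prop:morse},
applied to $h$ and to $-h$, therefore give the following by transfer.

\begin{lemma}\label{lem:morse}
The number $b_i(\PP)$ is at most the number of positive critical points in $S$
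at which $h$ has index $i$. It is also at most the number of negative critical
points in $S$ at which $-h$ has index $i$.
\end{lemma}

For a type of length $j$, the index is at most $k-j$ at an interior point and
at most $k-j-1$ at a boundary point.

We next read the signs of the multipliers from the Puiseux expansion. Let $x$
be a critical point of type $T$. Since $x\in B$, it has a limit $x^{(l)}$ in
$R_l^k$ for $0\le l\le j$. Here $Q_m(x^{(l)})$ equals $u_m\eta_m$ for $m\le l$
and $0$ for $m>l$. Hence, for $l\ge1$,
\begin{equation}\label{eqn:expansion}
x^{(l)}=x^{(l-1)}+w_l\,\eta_l^{q_l}+\text{higher powers of }\eta_l,
\end{equation}
with $0\ne w_l\in R_{l-1}^k$ and $0<q_l\le1$. The last inequality holds because
$Q_l(x^{(l)})-Q_l(x^{(l-1)})=\pm\eta_l$. The exponents $q_l$ are analogous to
the reciprocals of Teissier's polar quotients \cite{Teissier}. Put
$c_l=a\cdot w_l$.

\begin{lemma}\label{lem:sign}
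For $1\le l\le j$ we have $\lambda_lQ_l(x)=D_l(a\cdot x)$. Moreover $c_l\ne0$,
and $\lambda_lQ_l(x)$ has the sign of $c_l$.
\end{lemma}

\begin{proof}
If $D$ is a derivation of $R_j$ vanishing on $K$, then \eqref{eqn:lagrange}
gives
\[
a\cdot Dx=\sum_{m=1}^j\lambda_m\,D(u_m\eta_m).
\]
This also holds at a boundary point, where $x\cdot Dx=0$. The choice $D=D_l$
proves the first assertion.

Extend the derivation $\partial_t=\partial/\partial a_t$ from $K(a)$ to $\R$,
and then coefficientwise to $R_j$. The same identity gives
$a\cdot\partial_tx=0$, so that $\partial_t(a\cdot x)$ is the $t$-th coordinate
of $x$. Take the limit in $R_l$ and compare the coefficients of $\eta_l^{q_l}$.
We find that $\partial_tc_l$ is the $t$-th coordinate of $w_l$, and so
$c_l\ne0$. Finally, the limit of $D_l(a\cdot x)$ in $R_l$ has leading term
$q_lc_l\eta_l^{q_l}$.
\end{proof}

\begin{lemma}\label{lem:conjugate}
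Let $x$ and $x'$ be critical points of type $T$, both positive or both
negative, and suppose that $x'=\theta^nx$ with $n\ne0$. If $l$ is the first
index with $n_l\ne0$, then $|n_l|\ge2/q_l$.
\end{lemma}

\begin{proof}
The automorphism $\theta^n$ fixes $C_{l-1}$. Hence the expansion
\eqref{eqn:expansion} of $x'$ has the same exponent $q_l$, and
$c_l'=\exp(\pi\sqrt{-1}\,n_lq_l)\,c_l$. By Lemma~\ref{lem:sign}, $c_l$ and
$c_l'$ are non-zero elements of $R_{l-1}$ of the same sign. So $n_lq_l$ is a
non-zero even integer.
\end{proof}

Call $x$ \emph{ramified} if $q_l\le1/2$ for some $l$. Let $\mathcal N(T)$ be
the set of simple solutions over $C_j$ of the system \eqref{eqn:lagrange} with
$u_1=\cdots=u_j=1$. A simple solution is determined by its $x$-part, and
$\#\mathcal N(T)\le N_j$ by Proposition~\ref{prop:bezout}.

\begin{proposition}\label{prop:injection}
To each positive interior critical point $x$ of type $T$ one can assign an
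element of $\mathcal N(T)$ with limit $x^{(0)}$ in $\C^k$, and two such
elements if $x$ is ramified, so that all the assigned elements are distinct.
The same holds for the negative points. There are at most $N_j'$ positive
boundary critical points of type $T$.
\end{proposition}

\begin{proof}
Define $n(x)\in\{0,1\}^j$ by $u_l=(-1)^{n_l(x)}$, and assign $\theta^{n(x)}x$
to $x$. If $x$ is ramified, let $l(x)$ be the first index with $q_l\le1/2$, and
assign to $x$ also $\theta^nx$, where $n$ is obtained from $n(x)$ by adding $2$
in position $l(x)$. These points belong to $\mathcal N(T)$ and have limit
$x^{(0)}$.

Suppose that two assigned points $\theta^nx$ and $\theta^{n'}x'$ are equal.
Then $x$ and $x'$ have the same exponents $q_l$. So either neither is ramified,
or both are and $l(x)=l(x')$. Every entry of $n-n'$ has absolute value at most
$1$, except that the entry in position $l(x)$ may have absolute value up to
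$3$. In all cases $|n_l-n_l'|<2/q_l$. By Lemma~\ref{lem:conjugate}, $n=n'$, and
hence $x=x'$.

The same argument applies to boundary points, with the equation of $\partial B$
added to the system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:all}]
A critical point of index at least $i$ has a type of length at most $k-i$. By
Lemma~\ref{lem:morse} and Proposition~\ref{prop:injection},
\[
\sum_{m\ge i}b_m(\PP)\le\sum_{j=0}^{k-i}2^j\binom sj\,(N_j+N_j').
\]
Since $d\ge2$, we have $N_j\le\binom{k-1}{j-1}d^k$ and
$N_j'\le\binom{k-1}{j}d^k$.
\end{proof}

We now turn to the additional factor $1/2$ in Theorem~\ref{the:upper}. Call an
interior critical point $x$ of type $T$ \emph{transversal} if $x^{(0)}$ is a
regular zero of $Q_1,\ldots,Q_j$, and \emph{exceptional} if it is neither
transversal nor ramified. The words maximum and minimum below refer to local
extrema of $h$ on the intersection of the walls $Q_l=u_l\eta_l$.

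\begin{lemma}\label{lem:half}
Let $T$ have length $j$, with $1\le j<k$. Among the non-exceptional interior
critical points of type $T$, the number of positive maxima plus the number of
negative minima is at most $N_j$.
\end{lemma}

\begin{proof}
Let $A$ be the set of points to be counted, and let $x\in A$ be transversal. By
Cramer's rule its multipliers have limits $\lambda_l^{(0)}\in\R$. Thus
$x^{(0)}$ is a critical point of $h$ on the manifold of regular zeros of
$Q_1,\ldots,Q_j$. By Sard's theorem and (G) it is non-degenerate, and no
$\lambda_l^{(0)}$ vanishes. So $x$ has the same index as $x^{(0)}$, and
$\lambda_l$ has the sign of $\lambda_l^{(0)}$.

Since $j<k$, the point $x^{(0)}$ is not both a maximum and a minimum. It
therefore determines whether $x$ is positive or negative, and then it
determines the signs $u_l$. For given signs, only one solution of
\eqref{eqn:lagrange} tends to the simple solution $(x^{(0)},\lambda^{(0)})$ of
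the limit system. Hence the transversal points of $A$ have distinct limits.

If there are $t$ of them, Proposition~\ref{prop:injection} gives $t$ elements
of $\mathcal N(T)$ whose limits are regular zeros. The other points of $A$ are
ramified, and their limits are not regular zeros. By the same proposition, at
most $(N_j-t)/2$ of them are positive and at most $(N_j-t)/2$ are negative.
\end{proof}

\begin{remark}
Exceptional points need a different argument. Take $Q_1=X_3$ and
$Q_2=X_1^2+X_2^2-X_3^2$, with $\tau_1=\tau_2=1$ and $a$ nearly horizontal. Each
of the planes $X_3=\pm\eta_1$ contains a positive maximum and a negative
minimum, while $\mathcal N(T)$ has only two elements. The cause is that $Q_1$
vanishes at the vertex of the cone. The next lemma shows that this example is
typical.
\end{remark}

Fix, for every subfamily of $\PP$ with at most $k$ members, a partition as in
Proposition~\ref{prop:verdier}. Let $x$ be exceptional, and let $l$ be the
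largest index such that $\nabla Q_l,\ldots,\nabla Q_j$ are linearly dependent
at $x^{(l-1)}$. It exists because $x$ is not transversal. Put
\[
y=x^{(l)},\qquad z=x^{(l-1)},
\]
and let $M$ be the manifold of regular zeros of $Q_{l+1},\ldots,Q_j$, with
$M=\R^k$ if $l=j$. By the choice of $l$ we have $y\in M$.

\begin{lemma}\label{lem:exceptional}
With this notation:
\begin{enumerate}
\item A polynomial over $K$ which vanishes at $y$ vanishes on the connected
component of $M$ containing $y$.
\item The point $z$ lies in $\overline M\setminus M$, and $Q_l$ vanishes
identically on the piece $F$ of the partition which contains $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=q_l$, so that $1/2<q\le1$. Orders are taken with respect to $\eta_l$.
By Lemma~\ref{lem:sign}, for $m\le l$ the multiplier $\lambda_m$ has the limit
\[
\mu_m=D_m(a\cdot y)/(u_m\eta_m)
\]
in $R_l$. The order of $\mu_l$ is exactly $q-1$, and for $m<l$ the order of
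$\mu_m$ is non-negative. Since $\nabla Q_{l+1},\ldots,\nabla Q_j$ are
independent at $y$, the remaining multipliers also have limits in $R_l$. So
\eqref{eqn:lagrange} gives
\begin{equation}\label{eqn:split}
\zeta:=a-\sum_{m<l}\mu_m\nabla Q_m(y)=\mu_l\nabla Q_l(y)+\nu,
\end{equation}
where $\nu$ is normal to $M$ at $y$. The vector $\zeta$ has a limit $\zeta'$ in
$R_{l-1}^k$, and $a-\zeta'$ is a linear combination of the $\nabla Q_m(z)$ with
$m<l$.

We claim that neither $(y,\nu)$ nor $(z,\zeta')$ lies in a semi-algebraic set
$\Sigma$ defined over $K$ of dimension less than $k$. If $(y,\nu)\in\Sigma$,
then $(a,u_1\eta_1,\ldots,u_l\eta_l)$ lies in the image of $\Sigma\times\R^l$
under the map
\[
(y,\nu,\mu)\longmapsto
\Bigl(\nu+\sum_{m\le l}\mu_m\nabla Q_m(y),\ Q_1(y),\ldots,Q_l(y)\Bigr),
\]
contrary to (G). The argument for $(z,\zeta')$ is the same, with $l-1$ in place
of $l$.

A polynomial which does not vanish identically on a connected Nash manifold
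vanishes only on a subset of smaller dimension. Over such a subset the normal
bundle has dimension less than $k$. Hence the claim for $(y,\nu)$ proves (1).

The point $z$ lies in $\overline M$, being a limit of $y$. Suppose that
$z\in M$. Then $\nabla Q_l(z)=\sum_{m>l}\gamma_m\nabla Q_m(z)$ with
$\gamma_m\in R_{l-1}$. The polynomial $Q_l-\sum_{m>l}\gamma_mQ_m$ vanishes to
second order at $z$ and takes the value $\pm\eta_l$ at $y$. This gives
$2q\le1$, which is false. So $z$ lies in some piece $F$.

Suppose that $Q_l$ does not vanish identically on $F$. Then $z$ belongs to
$F'=F\cap\{Q_l=0\}$, and $\dim F'<\dim F$. We distinguish two cases.

If $q=1$, then $\mu_l$ and $\nu$ have limits $\mu'$ and $\nu'$. The pair
$(z,\nu')$ lies in the part of $\Lambda$ over $F'$, which has dimension at most
$k-2$. As $\zeta'=\mu'\nabla Q_l(z)+\nu'$, the pair $(z,\zeta')$ lies in a set
defined over $K$ of dimension at most $k-1$. This contradicts the claim.

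If $1/2<q<1$, let $v\in R_{l-1}^k$ be tangent to $F$ at $z$. By transfer,
\eqref{eqn:w} holds at $z$ with a constant and a neighbourhood defined over
$R_{l-1}$, and so it applies to $y$. By \eqref{eqn:split}, $\nu$ has order at
least $q-1$. Hence $\nu\cdot v$ has order at least $2q-1>0$. The same is true
of $\mu_l(\nabla Q_l(y)-\nabla Q_l(z))\cdot v$. Therefore
\[
\zeta\cdot v=\mu_l\,\bigl(\nabla Q_l(z)\cdot v\bigr)
+\text{terms of positive order}.
\]
The left side has non-negative order, whereas $\mu_l$ has negative order. It
follows that $\nabla Q_l(z)\cdot v=0$, and then that $\zeta'\cdot v=0$. Thus
$(z,\zeta')$ lies in the part of the normal bundle of $F$ over $F'$, which has
dimension less than $k$. This again contradicts the claim, and (2) follows.
\end{proof}

The ordering \eqref{eqn:scales} now keeps most exceptional points out of $S$.

\begin{lemma}\label{lem:few}
For $1\le j\le k$, the set $S$ contains $O(s^{j-1})$ exceptional points with
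types of length $j$.
\end{lemma}

\begin{proof}
Define the \emph{signature} of an exceptional point $x$ to consist of the index
$l$, the $j-1$ entries of its type other than $(Q_l,\eta_l)$, the sign
$\tau_l$, the component $M_0$ of $M$ containing $y$, and the piece $F$
containing $z$. There are $O(s^{j-1})$ signatures, and each type has at most
$2^jN_j$ interior critical points. So it suffices to show that two exceptional
points of $S$ with the same signature have the same polynomial $Q_l$.

Suppose instead that these polynomials are $P_p$ for the point $x$ and $P_{p'}$
for the other point, with $p\ne p'$. Exchanging the points if necessary, we may
assume that $p'<p$ if $\tau_l=1$, and that $p'>p$ if $\tau_l=-1$. In both cases
the scale $\eta_l$ of $x$ satisfies
\[
\delta_{p'}\gg\eta_l\gg\eps_{p'}.
\]

Consider first the other point. It shows that $P_{p'}$ does not vanish
identically on $M_0$, and Lemma~\ref{lem:exceptional}(2) shows that $P_{p'}$
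vanishes on $F$. Returning to $x$, we get $P_{p'}(z)=0$, and $P_{p'}(y)\ne0$ by
Lemma~\ref{lem:exceptional}(1). So $P_{p'}(y)$ is a non-zero element of $R_l$
of positive order in $\eta_l$. The ratio $P_{p'}(x)/P_{p'}(y)$ has limit $1$.
Consequently $\eps_{p'}<|P_{p'}(x)|<\delta_{p'}$, which is impossible for
$x\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:upper}]
Put $j=k-i$, and add the two inequalities of Lemma~\ref{lem:morse}. Only types
of length at most $j$ occur. Those of length less than $j$, which account for
all the boundary points that occur, contribute $O(s^{j-1})$. For a type of
length $j$ the intersection of the walls has dimension $i$. So the points
counted are the positive maxima and the negative minima lying in $S$. By
Lemmas~\ref{lem:half} and~\ref{lem:few},
\[
2\,b_i(\PP)\le2^j\binom sj N_j+O(s^{j-1}).
\]
It remains to note that $N_{k-i}=\binom{k-1}{i}d^{k-i}(d-1)^i$.
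\end{proof}

For the lower bound we need curves with many compact components.

\begin{lemma}\label{lem:curves}
For $k\ge2$ we have $H_1(d,k)\ge(k-1)\binom{d-1}2d^{k-2}$.
\end{lemma}

\begin{proof}
Put $g=\binom{d-1}2$. We construct sets $Z_m\subset\R^m$, each defined by $m-1$
polynomials of degree at most $d$, with two properties:
\begin{itemize}
\item $Z_m$ has $(m-1)gd^{m-2}$ compact regular components on which $X_m$ does
not vanish;
\item $Z_m$ has $d^{m-1}$ regular points at which $X_m$ vanishes and is a local
coordinate.
\end{itemize}
Start with $Z_1=\R$. Given $Z_m$, define $Z_{m+1}$ by adding the equation
$f(X_m/\rho,X_{m+1})=0$, where $f$ is as in Proposition~\ref{prop:harnack} and
$\rho>0$ is a small real number.

On each of the chosen components of $Z_m$ the number $|X_m/\rho|$ is large.
There the new equation has $d$ simple non-zero real roots, which give $d$
compact regular components of $Z_{m+1}$. Near each of the chosen points of
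$Z_m$, the functions $X_m/\rho$ and $X_{m+1}$ identify $Z_{m+1}$ with the part
of the curve $f=0$ in a vertical strip, which is as wide as we please. This
gives $g$ further compact regular components on which $X_{m+1}\ne0$. It also
gives $d$ regular points at which $X_{m+1}$ vanishes and is a local coordinate.
Altogether we have $d^m$ points and
$d(m-1)gd^{m-2}+gd^{m-1}=mgd^{m-1}$ components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:lower}]
Put $j=k-i$ and $H=H_i(d,k)$. Let $Q\colon\R^k\to\R^j$ be a polynomial map of
degree at most $d$ whose zero set has compact regular components
$M_1,\ldots,M_H$. By Ehresmann's theorem there is an open ball $U$ about the
origin such that $Q^{-1}(U)$ has $H$ components on which $Q$ is equivalent to
the projections $U\times M_\alpha\to U$.

Choose affine functions $L_1,\ldots,L_s$ on $\R^j$ whose zero sets are in
general position, with all vertices in $U$. Let $\PP$ consist of the
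polynomials $L_p\circ Q$. Every bounded relatively open face $\Phi$ of the
arrangement lies in $U$. Its preimage $Q^{-1}(\Phi)$ is the realization of a
sign condition, and has $H$ components homeomorphic to the sets
$\Phi\times M_\alpha$. Each $M_\alpha$ is a closed manifold of dimension $i$,
so $b_i(Q^{-1}(\Phi))\ge H$. For $s>j$ the number of bounded faces is
\[
\sum_{t=0}^j\binom{s}{j-t}\binom{s-j+t-1}{t}=\frac{(2s)^j}{j!}+O(s^{j-1}).
\]
This proves the first assertion.

For the second, write $k=k_1+\cdots+k_i$ with every $k_t\ge\lfloor k/i\rfloor$.
The product of the curves in $\R^{k_1},\ldots,\R^{k_i}$ given by
Lemma~\ref{lem:curves} is defined by $k-i$ polynomials. It has at least
$\binom{d-1}2^id^{k-2i}\prod_t(k_t-1)$ compact regular components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:b1}]
Take $i=1$ in Theorems~\ref{the:upper} and~\ref{the:lower}.
\end{proof}

\end{document}
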